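# A short proof of the negative Sobolev bounds for the cubic Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christ, Colliander and Tao proved an a priori $H^s$ bound, and the existence of weak solutions, for the cubic nonlinear Schrödinger equation on the line when $s>-1/12$. We give an elementary proof of the bound, valid for all $s\in(-1/2,0)$ and all times. It consists of one contraction mapping for a scalar ODE, one differential identity, and scaling. It uses no space-time norms, operator traces or scattering theory. We then deduce the existence theorem, in its original function space and with its original notion of solution.

## 1. Introduction

Consider

$$iu_t+u_{xx}+2\mu|u|^2u=0,\qquad u(0)=u_0,\qquad x\in\mathbb R,\quad 2\mu=\pm1. \tag{NLS}$$

Write $\|\cdot\|_s$ for the $H^s(\mathbb R)$ norm. The main theorem of Christ, Colliander and Tao [CCT, Theorem 1.1] says the following. For $s>-1/12$ and $R<\infty$ there are $T>0$ and $R'<\infty$ such that every $L^2$ solution with $\|u_0\|_s<R$ satisfies $\|u(t)\|_s\le R'$ on $[0,T]$. Their Theorem 1.2 constructs weak solutions for arbitrary $H^s$ data, in a space $Y^{s,b}$ with $b>1/2$.

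For $s\ge0$ these statements belong to the classical local theory [Ts, CW]. The following two theorems contain them for $s<0$.

**Theorem 1.** *Let $-1/2<s<0$. For every $u_0\in L^2$, the standard solution of (NLS) satisfies*

$$\sup_{t\in\mathbb R}\|u(t)\|_s\le C_s\,\|u_0\|_s\,(1+\|u_0\|_s)^{2|s|/(1+2s)}. \tag{1}$$

**Theorem 2.** *Let $-1/10<s<0$. For every $u_0\in H^s$ there is $u\in C(\mathbb R;H^s)\cap Y^{s,1}$ with $u(0)=u_0$ which satisfies (1) and is a weak solution of (NLS), in the sense of [CCT], on every bounded time interval.*

The definitions needed for Theorem 2 are recalled in Section 3.

### Previous results

Koch and Tataru obtained local-in-time bounds for $s\ge-1/6$ [KT1], independently of [CCT], and later for $s\ge-1/4$ [KT2]. Like [CCT], they use multilinear estimates in frequency-dependent space-time norms.

The full range $s>-1/2$ was reached by Koch and Tataru [KT3], using the transmission coefficient, and by Killip, Vişan and Zhang [KVZ], using the perturbation determinant. Inequality (1) is [KVZ, Theorem 1.3]. Harrop-Griffiths, Killip and Vişan [HKV] proved global well-posedness in this range. Ifrim, Martinez and Tataru [IMT] recently proved global bounds in the same range for a class of defocusing equations, without integrability.

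The simplest previous proof of the a priori bound known to me is that of [KVZ].

### What is new

The contribution is the proof of Theorem 1, all of which is in Section 2. For $v$ small in $H^s$ we solve

$$r_x+r=v+\mu\bar v r^2$$

by contraction in $H^{s+1}$ and set $A(v)=\operatorname{Re}\int\bar v r$. The contraction does two jobs. Its first iterate shows that $A(v)=\|v\|_{-1}^2+O(\|v\|_s^4)$. The invertibility of its linearization reduces the conservation of $A$ to the product rule.

| Task | In [KVZ] | Here |
|---|---|---|
| Define the invariant | Infinite series of operator traces | One scalar fixed point |
| Estimate it | Trace inequalities and a Hilbert–Schmidt bound for $u$ between square roots of resolvents | $H^{s+1}\cdot H^s\subset H^s$ |
| Find its quadratic part | Evaluation of a trace | $\operatorname{Re}(1+i\xi)^{-1}=(1+\xi^2)^{-1}$ |
| Prove conservation | Trace identities that cancel consecutive terms of the series | The sum of four pointwise identities |

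The invariant itself is not new. The Riccati equation and the density $\bar v r$ classically generate the polynomial conservation laws [ZS, WSK]. Up to normalization, $A$ is the logarithm of the modulus of the transmission coefficient, as in [KT3, KVZ]. The function $r$ occurs in [HKV] as a quotient of entries of a Green's function, and Klaus [K] uses it for bounded non-decaying data. We need none of these identifications. Our last step, an average over scales, is taken from [KVZ, KT3].

Theorem 2 improves the range $s>-1/12$ of [CCT] and gives $b=1$. Its proof uses the frequency-dependent time scale of [CCT, KT1], but needs only Duhamel's formula and estimates for free waves.

The argument of [CCT] does not use integrability. Section 4, which is not needed for Theorems 1 and 2, shows that this feature can also be kept by a short additional argument.

### Conventions and quoted facts

The Fourier transform is unitary and $\langle\xi\rangle=(1+\xi^2)^{1/2}$. Implicit constants may depend on $s$.

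We use the classical theory [Ts, CW] in the following form. For $u_0\in L^2$ the standard solution is global, and it depends continuously on $u_0$ in $C([-T,T];L^2)$ for each $T$. If $u_0\in H^\infty=\bigcap_kH^k$, then $u\in C^1(\mathbb R;H^k)$ for all $k$. We call such solutions *smooth*. Sections 3 and 4 also use Strichartz's inequality [S],

$$\|e^{it\partial_x^2}\phi\|_{L^6(\mathbb R^2)}\lesssim\|\phi\|_{L^2}.$$

The scaling $T_\lambda u(t,x)=\lambda u(\lambda^2t,\lambda x)$ preserves (NLS). For functions of $x$ put $T_\lambda f(x)=\lambda f(\lambda x)$. Then $\|T_\lambda f\|_\sigma^2=\lambda\int\langle\lambda\xi\rangle^{2\sigma}|\hat f|^2d\xi$ for every $\sigma$. In particular,

$$\lambda^{1/2}\|f\|_s\le\|T_\lambda f\|_s\le\lambda^{1/2+s}\|f\|_s\qquad(0<\lambda\le1,\ s<0). \tag{2}$$

## 2. Proof of Theorem 1

Fix $-1/2<s<0$. We need the standard product estimate

$$\|fg\|_s\lesssim\|f\|_{s+1}\|g\|_s. \tag{3}$$

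To prove it, consider separately the cases $\langle\xi\rangle\le\langle\xi+\eta\rangle$ and $\langle\xi\rangle>\langle\xi+\eta\rangle$. This gives

$$\frac{\langle\xi+\eta\rangle^{s}}{\langle\xi\rangle^{s+1}\langle\eta\rangle^{s}}\lesssim\langle\xi\rangle^{-1-s}+\langle\xi+\eta\rangle^{-1-s}.$$

Since $\langle\cdot\rangle^{-1-s}\in L^2$, the first term is handled by $L^1*L^2\subset L^2$ and the second by $L^2*L^2\subset L^\infty$.

### Step 1. The functional $A$

The operator $1+\partial_x$ is an isometry of $H^{s+1}$ onto $H^s$. Let $\|v\|_s<\delta$, where $\delta=\delta(s)$ is small. By (3), the map

$$r\mapsto(1+\partial_x)^{-1}(v+\mu\bar v r^2)$$

is a contraction of the closed unit ball of $H^{s+1}$. Its fixed point $r=r[v]$ satisfies

$$r_x+r=v+\mu\bar v r^2,\qquad \|r\|_{s+1}\lesssim\|v\|_s,\qquad \|r-(1+\partial_x)^{-1}v\|_{s+1}\lesssim\|v\|_s^3. \tag{4}$$

The linearization

$$D=\partial_x+1-2\mu\bar v r:\ H^{s+1}\to H^s$$

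is a small perturbation of $1+\partial_x$, and so is invertible. By the implicit function theorem, $v\mapsto r[v]$ is $C^1$ as a map of real Banach spaces.

Define $A(v)=\operatorname{Re}\int\bar v\,r[v]\,dx$. The pairing is bounded because $s+1>-s$. Since $\operatorname{Re}(1+i\xi)^{-1}=\langle\xi\rangle^{-2}$, the last inequality in (4) gives

$$A(v)=\|v\|_{-1}^2+O(\|v\|_s^4). \tag{5}$$

### Step 2. Conservation of $A$

Let $u$ be a smooth solution with $\|u(t)\|_s<\delta$ on a time interval, and let $r(t)=r[u(t)]$. Then $r$ is $C^1$ in time with values in $H^{s+1}$. The ODE in (4) shows inductively that $r(t)\in H^\infty$, since $H^\sigma$ is an algebra for $\sigma>1/2$. We claim that

$$ir_t=r_x-u_x-2\mu|u|^2r+\mu\bar u_xr^2. \tag{6}$$

Since $D$ is injective, it suffices to check this after applying $D$. The ODE and its $t$-derivative give

$$Dr=u-\mu\bar ur^2,\qquad D(r^2)=2ur-r^2,\qquad Dr_t=u_t+\mu\bar u_tr^2.$$

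Using also its $x$-derivative and the rule $D(\phi f)=\phi_xf+\phi Df$, we find

$$\begin{aligned}
D(r_x)&=u_x+\mu\bar u_xr^2,\\
D(-u_x)&=-u_{xx}-u_x+2\mu\bar uu_xr,\\
D(-2\mu|u|^2r)&=-2\mu(\bar uu_x+u\bar u_x)r-2\mu|u|^2(u-\mu\bar ur^2),\\
D(\mu\bar u_xr^2)&=\mu\bar u_{xx}r^2+\mu\bar u_x(2ur-r^2).
\end{aligned}$$

In the sum of these four lines, all terms containing $u_x$ or $\bar u_x$ cancel. By (NLS), what remains is

$$-(u_{xx}+2\mu|u|^2u)+\mu r^2(\bar u_{xx}+2\mu|u|^2\bar u)=iu_t+i\mu\bar u_tr^2=D(ir_t).$$

This proves (6). Now (NLS), (6) and $\mu\bar ur^2=r_x+r-u$ give

$$i(\bar ur)_t=\bar u_{xx}r+\bar u(r_x-u_x)+\bar u_x(r_x+r-u)=\big(\bar u_xr+\bar ur-|u|^2\big)_x.$$

Integrating in $x$ shows that $A(u(t))$ is constant.

### Step 3. Averaging over scales

Let $u$ be a smooth solution, and let $I\ni0$ be an interval with $m:=\sup_I\|u(t)\|_s<\delta$. By (2), Steps 1 and 2 apply to $T_\lambda u$ on $\lambda^{-2}I$ for every $0<\lambda\le1$. Hence $A(T_\lambda[u(t)])=A(T_\lambda u_0)$ for $t\in I$. By (5) and (2),

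$$\int\frac{|\hat u(t,\xi)|^2}{1+\lambda^2\xi^2}\,d\xi\le\int\frac{|\hat u_0(\xi)|^2}{1+\lambda^2\xi^2}\,d\xi+C\lambda^{1+4s}m^4.$$

Multiply by $\lambda^{-1-2s}$ and integrate over $0<\lambda<1/N$, where $N\ge1$. Splitting the integral at $\lambda=1/|\xi|$ shows that

$$\int_0^{1/N}\frac{\lambda^{-1-2s}}{1+\lambda^2\xi^2}\,d\lambda\asymp(N^2+\xi^2)^s.$$

The error term is integrable because $2s>-1$. Therefore

$$\int(N^2+\xi^2)^s|\hat u(t)|^2d\xi\le C_1\int(N^2+\xi^2)^s|\hat u_0|^2d\xi+C_1N^{-1-2s}m^4. \tag{7}$$

For $N=1$ this says $m^2\le C_1\|u_0\|_s^2+C_1m^4$. Decrease $\delta$ so that $C_1\delta^2\le1/2$. Then $m<\delta$ implies $m^2\le2C_1\|u_0\|_s^2$. If $8C_1\|u_0\|_s^2\le\delta^2$, the continuous function $\|u(t)\|_s$ can therefore never reach $\delta$. Thus

$$\sup_{t\in\mathbb R}\|u(t)\|_s\lesssim\|u_0\|_s\qquad\text{when $\|u_0\|_s$ is small.} \tag{8}$$

For data of any size, apply (8) to $T_\lambda u$ with $\lambda=c(1+\|u_0\|_s)^{-2/(1+2s)}$ and $c$ small. By (2) we get $\|u(t)\|_s\lesssim\lambda^s\|u_0\|_s$, which is (1). Continuous dependence in $L^2$ extends (1) from smooth data to all of $L^2$. ∎

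## 3. Proof of Theorem 2

From now on $a=-s\in(0,1/10)$ and $L=i\partial_t+\partial_x^2$. The operator $P_N$ is the Fourier projection onto $|\xi|\le N$. The space-time Fourier transform of $v$ is written $\tilde v$.

### 3.1. Definitions

Let $\|v\|_{X^{0,b}}=\|\langle\tau+\xi^2\rangle^b\tilde v\|_{L^2}$ be the Bourgain norm associated with $L$. For a fixed nonzero $\eta\in C_c^\infty(\mathbb R)$, the norm of [CCT] is

$$\|u\|_{Y^{s,b}}=\sup_{t_0\in\mathbb R}\ \sup_{N\ge1}\|\eta(t-t_0)\,T_{N^{2s}}P_Nu\|_{X^{0,b}}.$$

It increases with $b$. In [CCT] the product $|v|^2v$ is defined by writing its Fourier transform as the convolution of the Fourier transforms of $v,\bar v,v$. This integral must converge absolutely almost everywhere and define a tempered locally integrable function. A weak solution satisfies (NLS) in distributions with this meaning of the product. We shall verify these requirements for $v=\chi(t)u$, where $\chi\in C_c^\infty$ is real and equals $1$ on the time interval in question.

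Below, $M,N\in\{1,2,4,\dots\}$. For $u\in C(I;H^s)$ we use the norm

$$\|u\|_{W(I)}=\sup_{t\in I}\|u(t)\|_s+\sup_N\ \sup_{J\subset I,\ |J|\le N^{-4a}}N^{-3a}\|LP_Nu\|_{L^2(J\times\mathbb R)},$$

where $I$ and $J$ are intervals. Write $W=W(\mathbb R)$. Each fixed dilation $T_\lambda$, and multiplication by each $\chi(t)\in C_c^\infty$, is bounded on $W$.

We have $W\subset Y^{s,1}$. Indeed, let $w=T_{N^{-2a}}P_Nu$. A change of variables gives $\|w(t)\|_{L^2}\lesssim\|u\|_W$, and $\|Lw\|_{L^2(J\times\mathbb R)}\lesssim\|u\|_W$ for every unit interval $J$. The same holds for non-dyadic $N$, by rounding up. Finally, $\|v\|_{X^{0,1}}^2=\|v\|_{L^2}^2+\|Lv\|_{L^2}^2$.

### 3.2. Three elementary tools

**Transfer from free waves.** Let $J=[t_0,t_1]\subset I$ have length at most $M^{-4a}$. Let $P$ be the Fourier projection onto a subset of $[-M,M]$. On $J$, Duhamel's formula reads

$$Pu(t)=e^{i(t-t_0)\partial_x^2}Pu(t_0)-i\int_J\mathbf 1_{t>t'}\,e^{i(t-t')\partial_x^2}LPu(t')\,dt',$$

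and Cauchy–Schwarz gives

$$\|Pu(t_0)\|_{L^2}+\int_J\|LPu(t')\|_{L^2}\,dt'\lesssim M^a\|u\|_{W(I)}. \tag{9}$$

Suppose a multilinear estimate for free waves holds uniformly on subintervals of $J$. By Minkowski's inequality it then applies to such functions $Pu$, with each $L^2$ norm of the data replaced by $CM^a\|u\|_{W(I)}$.

**A Schur bound.** We parametrize interacting frequencies by

$$(\xi_1,\xi_2,\xi_3,\xi_4)=(\xi+\alpha,\ \xi+\alpha+\beta,\ \xi+\beta,\ \xi).$$

Then $\xi_1-\xi_2+\xi_3=\xi$ and $\xi_1^2-\xi_2^2+\xi_3^2=\xi^2-2\alpha\beta$. Exchanging $\alpha$ and $\beta$ exchanges $\xi_1$ and $\xi_3$, so it will always suffice to treat $|\alpha|\le|\beta|$. For $K,f_j\ge0$,

$$\iiint K(\alpha,\beta)\prod_{j=1}^4f_j(\xi_j)\,d\xi\,d\alpha\,d\beta\le\Big(\sup_\beta\int K\,d\alpha\Big)\prod_{j=1}^4\|f_j\|_{L^2}. \tag{10}$$

To see this, apply Cauchy–Schwarz to $f_1f_2$ and $f_3f_4$ with weight $K$, and use $\beta=\xi_2-\xi_1=\xi_3-\xi_4$.

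**A trilinear bound.** An estimate of the following form appears in [KT1, Section 4]. We prove it directly.

**Lemma 3.** *Let $v_j=e^{it\partial_x^2}\phi_j$. Suppose that $M\le4N$, or that some $\hat\phi_j$ vanishes on $[-M/2,M/2]$. Then*

$$\|P_N(v_1\bar v_2v_3)\|_{L^2(\mathbb R^2)}\lesssim(N/M)^{1/2}\prod_{j=1}^3\|\phi_j\|_{L^2}.$$

*Proof.* If $M\le4N$, use Strichartz's inequality. Otherwise fix $|\xi|\le N$. The spatial Fourier transform of the product at $\xi$ is

$$\frac{e^{-it\xi^2}}{2\pi}\iint e^{2it\alpha\beta}\,\hat\phi_1(\xi_1)\overline{\hat\phi_2(\xi_2)}\hat\phi_3(\xi_3)\,d\alpha\,d\beta.$$

On the part $|\alpha|\le|\beta|$, the support assumption forces $|\beta|>M/8$. Replace the variable $\alpha$ by $\tau=2\alpha\beta$. By Plancherel in $t$ and Cauchy–Schwarz in $\beta$, the squared $L^2_t$ norm of this part is at most a constant times

$$\|\phi_3\|_{L^2}^2\iint_{|\beta|>M/8}|\hat\phi_1(\xi_1)\hat\phi_2(\xi_2)|^2\,\frac{d\beta\,d\tau}{\beta^2}\lesssim M^{-1}\prod_{j=1}^3\|\phi_j\|_{L^2}^2.$$

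The last step uses $d\tau=2|\beta|\,d\alpha$. Now integrate over $|\xi|\le N$. ∎

### 3.3. The nonlinearity

Put $F_M(u)=|P_Mu|^2P_Mu$, $F_{1/2}=0$ and $\theta=\frac12-5a>0$. For $M\ge2$, the difference $F_M-F_{M/2}$ is a sum of three products, each containing $(P_M-P_{M/2})u$ or its conjugate.

Let $J\subset I$ have length at most $\ell$, where $\ell\ge M^{-4a}$. Cut $J$ into $O(\ell M^{4a})$ intervals of length at most $M^{-4a}$. Apply Lemma 3 and (9) on each, and sum the squares. Since $(\ell M^{4a})^{1/2}(N/M)^{1/2}M^{3a}=(\ell N)^{1/2}M^{-\theta}$, we obtain

$$\|P_N(F_M-F_{M/2})\|_{L^2(J\times\mathbb R)}\lesssim(\ell N)^{1/2}M^{-\theta}\|u\|_{W(I)}^3. \tag{11}$$

We use this twice. First take $\ell=1$ and use $\|f\|_{-1}\lesssim\sum_NN^{-1}\|P_Nf\|_{L^2}$. It follows that $F_M(u)$ has a limit $F(u)$ as $M\to\infty$, with

$$\|F(u)-F_M(u)\|_{L^2(J;H^{-1})}\lesssim M^{-\theta}\|u\|_{W(I)}^3\qquad(|J|\le1). \tag{12}$$

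For smooth solutions, $F(u)=|u|^2u$.

Next take $\ell=N^{-4a}$ and sum (11) over $M>N$. Strichartz's inequality and (9) bound the remaining term $F_N$. The result is

$$\|P_NF(u)\|_{L^2(J\times\mathbb R)}\lesssim N^{3a}\|u\|_{W(I)}^3\qquad(|J|\le N^{-4a}).$$

Hence every smooth solution satisfies

$$\|u\|_{W(I)}\le\sup_{t\in I}\|u(t)\|_s+C\|u\|_{W(I)}^3. \tag{13}$$

Since $u,Lu\in C(\mathbb R;L^2)$, the function $T\mapsto\|u\|_{W([-T,T])}$ is finite and continuous. Its value at $T=0$ is $\|u_0\|_s$. So (8), (13) and continuity give

$$\|u\|_W\lesssim\|u_0\|_s\qquad\text{when $\|u_0\|_s$ is small.} \tag{14}$$

### 3.4. Passage to the limit

By scaling, as at the end of Section 2, we may assume that $\|u_0\|_s$ is small. Take smooth solutions $u^n$ with $u^n(0)\to u_0$ in $H^s$. Their data form a precompact set in $H^s$, so (7) gives

$$\sup_{n,t}\|(1-P_N)u^n(t)\|_s\to0\qquad(N\to\infty).$$

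For fixed $N$, (14) bounds $\partial_tP_Nu^n$ in $L^2(J\times\mathbb R)$, uniformly in $n$ and in unit intervals $J$. The maps $u^n:\mathbb R\to H^s$ are therefore bounded and equicontinuous.

A diagonal argument over rational times yields a subsequence with $u^n(t)\rightharpoonup u(t)$ in $H^s$ for every $t$. Clearly $u(0)=u_0$. By weak lower semicontinuity of norms, $u$ is continuous in $H^s$ and satisfies (14). In particular $u\in Y^{s,1}$.

Evaluation of $P_Mf$ at a point is a bounded functional of $f\in H^s$. Hence $F_M(u^n)\to F_M(u)$ pointwise and boundedly, for each $M$. Since (12) is uniform in $n$, we get $F(u^n)\to F(u)$ in distributions. Thus

$$Lu+2\mu F(u)=0.$$

### 3.5. Absolute convergence of the Fourier integral

It remains to identify $F(u)$ with the product defined in [CCT]. Let $v=\chi u$ and $h(\xi,\sigma)=|\tilde v(\xi,\sigma-\xi^2)|$. Constants may now depend on $u$ and $\chi$.

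Since $v\in W$ has compact support in time,

$$\|P_Mv\|_{L^2(\mathbb R^2)}\lesssim M^a,\qquad\|LP_Mv\|_{L^2(\mathbb R^2)}\lesssim M^{5a}.$$

Cauchy–Schwarz on the sets $|\sigma|\le M^{4a}$ and $|\sigma|>M^{4a}$ gives

$$\int\|h(\cdot,\sigma)\|_{L^2(-M,M)}\,d\sigma\lesssim M^{3a}. \tag{15}$$

Let $H(\xi,\tau)$ be the convolution of the absolute values of the Fourier transforms of $v,\bar v,v$. Its integral over $\{|\xi|\le N,\ |\tau+\xi^2|\le N\}$ equals

$$\int_{\mathbb R^3}\iiint\mathbf 1_{|2\alpha\beta+\sigma_1-\sigma_2+\sigma_3|\le N}\ \mathbf 1_{|\xi|\le N}\prod_{j=1}^3h(\xi_j,\sigma_j)\,d\xi\,d\alpha\,d\beta\ d\sigma_1d\sigma_2d\sigma_3.$$

Restrict to $|\alpha|\le|\beta|$, and split into the following regions.

- If $|\beta|\le N$, then all $|\xi_j|\le3N$, and $\alpha$ lies in an interval of length $2N$.
- If $M/2<|\beta|\le M$ with $M>N$, then all $|\xi_j|\le3M$. For fixed $\beta$ and $\sigma_j$, the variable $\alpha$ lies in an interval of length at most $2N/M$.

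Apply (10) with $f_4=\mathbf 1_{[-N,N]}$, and then (15). Since $9a<1$, the integral is at most a constant times

$$N^{1/2}\Big(N^{1+9a}+\sum_{M>N}NM^{9a-1}\Big)\lesssim N^3.$$

So $H$ is finite almost everywhere, locally integrable and tempered. Thus $|v|^2v$ is defined in the sense of [CCT]. By dominated convergence on the Fourier side,

$$|v|^2v=\lim_{M\to\infty}|P_Mv|^2P_Mv=\chi^3F(u).$$

Therefore $Lv+2\mu|v|^2v=0$ on any open time interval where $\chi=1$. ∎

## 4. The local bound without integrability

For $-1/10<s<0$, the following energy estimate can replace Section 2 in proving [CCT, Theorem 1.1]. Note that (13) was proved without Section 2.

Let $u$ be a smooth solution and $I=[0,T]$ with $T\le1$. As in [CCT], differentiating and symmetrizing gives

$$\frac{d}{dt}\|u\|_s^2=\frac{\mu}{2\pi}\operatorname{Im}\iiint\psi\ \hat u(\xi_1)\overline{\hat u(\xi_2)}\hat u(\xi_3)\overline{\hat u(\xi_4)}\,d\xi\,d\alpha\,d\beta,\qquad\psi=\sum_{j=1}^4(-1)^{j+1}\langle\xi_j\rangle^{2s}.$$

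Consider the region where $|\alpha|\le|\beta|$ and $M/2<\max_j\langle\xi_j\rangle\le M$. There $|\beta|\le2M$ and

$$|\psi|\lesssim|\beta|/M.$$

This is trivial if $|\beta|\ge M/8$. Otherwise all $\xi_j$ lie in an interval of length $2|\beta|$ on which $\langle\cdot\rangle\ge M/4$, and the mean value theorem applies.

For four free waves, integration over a time interval of length at most $1$ produces a factor $O(\langle\alpha\beta\rangle^{-1})$. By (10), the contribution of the region is at most the product of the four $L^2$ norms times

$$C\sup_{|\beta|\le2M}\int_{|\alpha|\le|\beta|}\frac{|\beta|}{M\langle\alpha\beta\rangle}\,d\alpha\lesssim\frac{\log 2M}{M}.$$

Transfer this to $P_Mu$ by (9), on each of $O(M^{4a})$ subintervals, and sum over $M$:

$$\sup_{t\in I}\|u(t)\|_s^2-\|u_0\|_s^2\lesssim\sum_MM^{8a-1}\log(2M)\,\|u\|_{W(I)}^4\lesssim\|u\|_{W(I)}^4.$$

Together with (13), this gives

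$$\|u\|_{W(I)}\le\|u_0\|_s+C\|u\|_{W(I)}^2+C\|u\|_{W(I)}^3.$$

By continuity in $T$, we have $\|u\|_{W([0,1])}\le2\|u_0\|_s$ for small data. Scaling by (2) and approximation in $L^2$ then give the a priori bound for all $u_0\in L^2$ with $\|u_0\|_s<R$, up to time $T=c(1+R)^{-4/(1+2s)}$. ∎
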